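# Critical random field for the first order transition of the Ghatak-Sherrington model

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-step replica calculations indicate that a Gaussian random field weakens the first order transition responsible for inverse freezing in the spin-1 Ghatak-Sherrington model. Using the exact Parisi free energy, we prove that the transition disappears at a finite field, and we locate that field to within five percent. A first order transition exists for every width $0<\Delta\le0.43J$. For $\Delta\ge0.473J$ there is none at any temperature or crystal field, and the fraction of nonmagnetic sites obeys a Lipschitz bound that holds down to $T=0$. We also prove that every random field makes the system a spin glass at low temperature, so that a weak field doubles the reentrance.

## I. Introduction

Some systems order when they are heated. Such inverse transitions have been seen in magnetic films and in vortex matter [1], and spin-1 models give a simple picture of them [2]. When the ordered phase is a spin glass (SG), the effect is called inverse freezing (IF). Its simplest realization is the Ghatak-Sherrington (GS) model [3,4], whose first order boundary between the SG and paramagnetic (PM) phases is reentrant [5].

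Morais, Lazo, Zimmer and Magalhaes [6] added a Gaussian random field of width $\Delta$ in order to separate disorder from frustration. They solved the one-step replica symmetry breaking (1S-RSB) equations numerically and found that the first order line and its entropy jump shrink as $\Delta$ grows. They reported a first order transition at $\Delta=0.4J$, and placed a tricritical point below $T=0.1J$ at $\Delta=0.5J$. Bimodal fields were later treated in the same approximation [7].

These calculations leave a basic question open. Is the first order transition destroyed, or only pushed to lower temperatures? The rounding theorem of Aizenman and Wehr [8] concerns low dimensions and does not apply. Rigorous work on the GS model gives its free energy [9], its TAP equations and its local fields [10], but to our knowledge it does not address this question.

We answer it without truncating the replica symmetry breaking. Let $\Delta_c$ be the supremum of the widths at which a first order transition occurs. We prove that

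$$0.43J\le\Delta_c\le0.473J. \tag{1}$$

The main idea is to translate the whole overlap distribution rigidly when the density of magnetic sites changes. This reduces the stability of the SG phase to a one-dimensional Gaussian inequality, and the Parisi equations need not be solved. The only numerical inputs are values of elementary functions and of the Gaussian distribution.

Section II sets up the free energy and derives three lemmas. Section III states and proves the results. Section IV contains the conclusions.

## II. General Formulation

We consider

$$H=-\sum_{i<j}J_{ij}S_iS_j+D\sum_iS_i^2-\sum_ih_iS_i,\qquad S_i\in\{0,\pm1\}.$$

The $J_{ij}$ and $h_i$ are independent centered Gaussians with variances $J^2/N$ and $\Delta^2>0$. We set $J=1$, $\beta=1/T$ and $f=-\lim_N(\beta N)^{-1}\mathbb E\ln Z$. A first order transition is a discontinuity of a first derivative of $f$. Below, $z$ is a standard Gaussian with density $\varphi$ and tail $Q(t)=\int_t^\infty\varphi$, and

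$$\psi_a(x)=\beta^{-1}\ln\left(1+2e^{-\beta a}\cosh\beta x\right).$$

Let $\mu=\sum_{j=0}^kw_j\delta_{q_j}$ be a probability measure with $0\le q_0\le\dots\le q_k$, and put $\gamma(t)=\beta\mu([0,t])$. For $\lambda\in\mathbb R$, define $\Phi(t,x)=\psi_{\lambda+\beta t/2}(x)$ when $t\ge q_k$, and

$$\Phi(t,x)=\frac1{\gamma(t)}\ln\mathbb E\exp\left[\gamma(t)\,\Phi\big(q_{j+1},x+\sqrt{q_{j+1}-t}\,z\big)\right] \tag{2}$$

when $q_j\le t<q_{j+1}$. On $[0,q_0)$, where $\gamma=0$, a plain Gaussian average is used. Thus $2\Phi_t+\Phi_{xx}+\gamma\Phi_x^2=0$. The Parisi functional is

$$\mathcal P(p,\lambda,\mu)=\mathbb E\,\Phi(0,\Delta z)+\lambda p+\frac\beta4\Big(p^2+\int q^2d\mu\Big). \tag{3}$$

Let $\Omega_k(p)$ be its infimum over $\lambda$ and over measures with at most $k+1$ atoms, and let $\Omega=\lim_k\Omega_k$. Then

$$-f=\max_{0\le p\le1}\,[\Omega(p)-Dp]. \tag{4}$$

For $k=1$ and $\lambda=D-\beta p/2$, the expression $Dp-\mathcal P$ is the 1S-RSB functional of Ref. [6].

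Eq. (4) goes back to Refs. [9,11]. The version we use is Theorem 1.2 of Ref. [12], applied to the convex covariance $\beta^2(R^2/2+\Delta^2R)$. In our notation it states that $-f=\sup_{p\ge0}\inf_{\lambda\le\lambda_0,\mu}[\mathcal P-Dp]$, with $\lambda_0=D+\beta\Delta^2/2$. The infimum is $-\infty$ for $p>1$. Since $\inf_\mu\mathcal P$ is convex in $\lambda$ (Lemma 2.1 of Ref. [13]), the restriction $\lambda\le\lambda_0$ is active only on an initial interval of $p$. The restricted value increases on that interval, so dropping the restriction does not change the supremum.

Every maximizer in Eq. (4) lies in $(0,1)$. Indeed, summing over one spin gives $\langle S_1^2\rangle=R/(1+R)$ with $R\ge2e^{-\beta D}$ and $\mathbb ER\le2e^{-\beta D+\beta^2(1+\Delta^2)/2}$. The slopes of $f$ in $D$ are therefore locally bounded away from 0 and 1. When the maximizer is unique, $p=\partial f/\partial D$, and $n_0=1-p$ is the fraction of nonmagnetic sites. We call the system PM if $\Omega(p)=\Omega_0(p)$ at every maximizer, and SG if $\Omega(p)<\Omega_0(p)$ at every maximizer.

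We use the standard stochastic description of Eq. (2) [14]. Let $dX_t=\gamma\Phi_xdt+dW_t$ with $X_0=\Delta z$. By Itô's formula, $M_t=\Phi_x(t,X_t)$ and $\nu_t=-\Phi_\lambda(t,X_t)$ are martingales. With $\Gamma(t)=\mathbb EM_t^2$, Itô's formula and the linearized equation for $\Phi$ give

$$\Gamma'(t)=\mathbb E\,\Phi_{xx}(t,X_t)^2,\qquad\partial_\lambda\mathcal P=p-\mathbb E\nu_t,\qquad\delta\mathcal P=\frac12\int\delta\gamma(t)\,[\Gamma(t)-t]\,dt. \tag{5}$$

In particular, $\partial\mathcal P/\partial q_j=\beta w_j[q_j-\Gamma(q_j)]/2$. Since $0<\Gamma<1$, the atoms may be confined to $[0,1]$. Jensen's inequality then gives $\mathcal P\ge\max(0,-\lambda-\beta/2)+\lambda p$. Hence $\Omega_k(p)$ is attained for $0<p<1$, and is continuous in $(p,\beta,\Delta)$ there. After empty atoms are deleted and equal ones merged, a minimizer satisfies

$$q_0=\Gamma(q_0)>0. \tag{6}$$

The functions $\Omega_k-\beta p^2/4$ and $\Omega-\beta p^2/4$ are finite-valued infima of affine functions of $p$, so they are continuous on all of $[0,1]$.

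Our first lemma holds at every level of replica symmetry breaking.

**Lemma 1.** *Put $u_\pm=(-\Phi_\lambda\pm\Phi_x)/2$. At each $t$, $u_+$ is a nondecreasing function of $x$ with values in $[0,1]$, $u_-(x)=u_+(-x)$, and $\Phi_{\lambda\lambda}\le\Phi_{xx}$.*

*Proof.* For $t\ge q_k$, $u_\pm$ are the probabilities of $S=\pm1$ for a single spin, and $\Phi_{xx}-\Phi_{\lambda\lambda}=4\beta u_+u_-$. Let $\langle\cdot\rangle$ be the tilted average over $z$ in Eq. (2). One step of the recursion acts by

$$\begin{aligned}u_\pm&\mapsto\langle u_\pm\rangle,\\ \partial_xu_+&\mapsto\langle\partial_xu_+\rangle+\gamma\,\mathrm{Cov}(u_+,u_+-u_-),\\ \Phi_{xx}-\Phi_{\lambda\lambda}&\mapsto\langle\Phi_{xx}-\Phi_{\lambda\lambda}\rangle-4\gamma\,\mathrm{Cov}(u_+,u_-).\end{aligned}$$

Two nondecreasing functions of $z$ have nonnegative covariance, so each property is preserved. ∎

For a replica symmetric (RS) measure $\mu=\delta_q$, put $a=\lambda+\beta q/2$ and $\sigma^2=\Delta^2+q$. Eq. (3) becomes

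$$\mathcal P_0(p,a,q)=\mathbb E\psi_a(\sigma z)+ap+\frac\beta4(p-q)^2. \tag{7}$$

An *RS solution at $p$* is a stationary point in $(a,q)$, that is, $p=-\mathbb E\,\partial_a\psi_a(\sigma z)$ and $q=\mathbb E\psi_a'(\sigma z)^2$. Its de Almeida-Thouless parameter [15] is $\alpha=\Gamma'(q)=\mathbb E\psi_a''(\sigma z)^2$. By Jensen's inequality, $\Gamma'(t)\le\alpha$ for $t<q$. The next lemma adapts the optimality criteria of Refs. [14,15] to a variable density.

**Lemma 2.** *Take an RS solution at $p\in(0,1)$.*

*(a) If $\Gamma'\le1$ on $[0,1]$, then $\Omega(p)=\mathcal P_0$. This holds in particular when $\beta^2p\le1$.*

*(b) If $\Omega(p)=\mathcal P_0$, then $\alpha\le1$ and $\Omega'(p)=a+\beta(p-q)/2$.*

*Proof.* Take another pair $(\tilde\lambda,\tilde\mu)$ with atoms in $[0,1]$. Let $d\tilde X_t=\tilde\gamma M_tdt+dW_t$ and $\tilde X_0=X_0$. Itô's formula and $2\tilde\Phi_xM-\tilde\Phi_x^2\le M^2$ give

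$$\mathbb E\tilde\Phi(0,X_0)\ge\mathbb E\psi_{\tilde\lambda+\beta/2}(\tilde X_1)-\frac12\int_0^1\tilde\gamma\,\Gamma\,dt,$$

with equality for the original pair. The Hessian of $\psi_a(x)$ in $(a,x)$ is positive definite, and $|\tilde X_1-X_1|\le\beta$. Expanding about $(\lambda+\beta/2,X_1)$, and using $\mathbb EM_1M_t=\Gamma(t)$ and $\mathbb E\nu_1=p$, we obtain

$$\mathcal P(p,\tilde\lambda,\tilde\mu)-\mathcal P_0\ge\frac12\int_0^1(\tilde\gamma-\gamma)(\Gamma-t)\,dt+\delta\min(|\tilde\lambda-\lambda|,1)^2, \tag{8}$$

where $\delta>0$ does not depend on $(\tilde\lambda,\tilde\mu)$.

In case (a), both factors of the integrand are nonnegative before $q$ and nonpositive after it. Also $0\le\Phi_{xx}\le\beta\nu_t$ for $t\ge q$, so $\Gamma'\le\beta^2p$ everywhere.

In case (b), minimality and Eq. (5) make the integral nonnegative for every $\tilde\mu$. Taking one atom just below $q$ gives $\alpha\le1$. The last term of Eq. (8) forces the near-optimal $\tilde\lambda$ at $p'$ to tend to $\lambda$ as $p'\to p$. Hence $\Omega'(p)=\lambda+\beta p/2$. ∎

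To apply Lemma 2(a) at low temperature we need a sharper bound. The approach follows the work of W.-K. Chen and of Lopatto on Ising spins [16]. Let $\ell(x)=(1+e^{-\beta x})^{-1}$.

**Lemma 3.** *If an RS solution has $1\le\beta a\le\beta^2\sigma^2/2$, then for all $t\ge0$,*

$$\Gamma'(t)\le2\,\mathbb E\ell'(\sigma z-a)^2+8\beta^2e^{-2\beta a}.$$

*Proof.* It suffices to treat $t=q+\tau$ with $\tau\ge0$. Put

$$A_\tau^\pm=e^{\pm\beta(\sigma z+W_\tau)-\beta a-\beta^2\tau/2},\qquad Z_\tau=1+A^+_\tau+A^-_\tau.$$

The law of $X_{q+\tau}$ is that of $\sigma z+W_\tau$ weighted by $Z_\tau/Z_0$. Moreover, $\Phi_{xx}=\beta(A^++A^-+4A^+A^-)/Z^2$. Since $A^+A^-\le e^{-2\beta a}<3/8$,

$$(A^++A^-+4A^+A^-)^2\le(A^+)^2+(A^-)^2+8A^+A^-Z.$$

By symmetry, $\Gamma'(q+\tau)\le2\beta^2B(\tau)+8\beta^2e^{-2\beta a}$, where

$$B(\tau)=\mathbb E\,\frac{(A^+_\tau)^2}{(1+A^+_\tau)^3(1+A^+_0)},\qquad\beta^2B(0)=\mathbb E\ell'(\sigma z-a)^2.$$

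It remains to show that $B$ is nonincreasing. Removing the drift of $y=\ln A^+$ by a Gaussian change of measure gives

$$B(\tau)=\text{const}\cdot e^{-\beta^2\tau/8}\int\operatorname{sech}^3(y/2)\,k_\tau(y)\,dy.$$

Here $k_\tau$ is the convolution of a centered Gaussian of variance $\beta^2\tau$ with

$$k_0(y)=e^{-y^2/(2\beta^2\sigma^2)}\,\frac{\cosh\big(ay/(\beta\sigma^2)\big)}{\cosh(y/2)}.$$

By hypothesis $k_0$ is even and nonincreasing in $|y|$, and therefore so is $k_\tau$. Now $B'(\tau)$ is a positive multiple of

$$\int\left[\operatorname{sech}^3(y/2)-\tfrac32\operatorname{sech}^5(y/2)\right]k_\tau(y)\,dy.$$

The bracket is negative on an interval $|y|<y_*$, is positive outside it, and has integral $-\pi/8$. The last expression is thus at most $-\pi k_\tau(y_*)/8<0$. ∎

## III. Results

Our main result concerns fields above the threshold.

**Theorem 1.** *Let $\Delta^2>0.223$, which includes all $\Delta\ge0.473$, and put*

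$$K=\frac{(1+\Delta^2)^{3/2}}{\Delta^2-0.223}.$$

*(a) For all $T>0$ and $k\ge0$, the functions $\Omega_k+p^2/(2K)$ and $\Omega+p^2/(2K)$ are concave. For all $T\ge0$ and $D<D'$,*

$$0\le n_0(D')-n_0(D)\le K(D'-D). \tag{9}$$

*(b) For $T>0$, the first derivatives of $f$ in $(T,D,\Delta)$ exist and are locally Lipschitz. In particular, there is no first order transition and no latent heat.*

*Proof.* We use an elementary criterion. A continuous function on an open convex set is concave if each point admits a smooth function that touches it from above there, with nonpositive Hessian at the contact point.

Fix $k$, $p\in(0,1)$ and a minimizer $(\lambda,\mu)$. Put $\sigma^2=\Delta^2+q_0$ and $\kappa=1/(2\sigma)$. Let $\mu_\varepsilon$ be $\mu$ translated by $\varepsilon$. By Eq. (6), this is allowed for small $\varepsilon$ of either sign. The function

$$F(\varepsilon)=\mathcal P\big(p+\varepsilon,\ \lambda-\beta\varepsilon/2-\kappa\varepsilon,\ \mu_\varepsilon\big)$$

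touches $\Omega_k(p+\varepsilon)$ from above at $\varepsilon=0$.

The translation leaves the weights and gaps in Eq. (2) unchanged. With $U(\lambda,v)=\mathbb E\Phi(q_0,\sqrt v\,z)$, we therefore have

$$F(\varepsilon)=U(\lambda-\kappa\varepsilon,\sigma^2+\varepsilon)-\kappa\varepsilon^2+\text{terms affine in }\varepsilon.$$

Write $u(z)=u_+(q_0,\sigma z)$, $m(z)=u(z)-u(-z)$ and $\nu(z)=u(z)+u(-z)$. Gaussian integration by parts and Lemma 1 give

$$U_{vv}=\frac{\mathbb E[m(z)(z^3-3z)]}{4\sigma^3},\qquad U_{\lambda v}=-\frac{\mathbb E[\nu(z)(z^2-1)]}{2\sigma^2},\qquad U_{\lambda\lambda}\le\frac{\mathbb E[m(z)z]}{\sigma}.$$

By Eq. (6), $\sigma^2=\Delta^2+\mathbb Em^2$. Substituting into $F''(0)=U_{vv}-2\kappa U_{\lambda v}+\kappa^2U_{\lambda\lambda}-2\kappa$ yields

$$\sigma^3F''(0)\le\mathbb E[ug]-\mathbb Em^2-\Delta^2,\qquad g(z)=\tfrac12z^3+z^2-z-1. \tag{10}$$

The temperature and the level $k$ now enter the right side only through the monotone function $u$.

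Let $\bar m$ be the odd function equal to $\min(1,g_+/4)$ for $z>0$, where $g_+=\max(g,0)$. Since $\mathbb Em^2\ge2\mathbb E[m\bar m]-\mathbb E\bar m^2=4\mathbb E[u\bar m]-\mathbb E\bar m^2$,

$$\mathbb E[ug]-\mathbb Em^2\le\mathbb E[u(g-4\bar m)]+\mathbb E\bar m^2.$$

By Lemma 1, $u$ is an average of steps $\mathbf 1_{z>t}$ with $t\in[-\infty,\infty]$. For one step, the first term on the right equals

$$V(t)=\int_t^\infty(g-4\bar m)\varphi=\tfrac12t(t+2)\varphi(t)-4\int_{|t|}^\infty\bar m\varphi.$$

We have $V(t)\le V(|t|)\le\int_0^\infty(g-4)_+\varphi$. Therefore

$$\mathbb E[ug]-\mathbb Em^2\le\Lambda:=\int_0^\infty\left[(g-4)_++2\bar m^2\right]\varphi. \tag{11}$$

The bracket in Eq. (11) vanishes on $[0,1.17]$, never exceeds $g^2/8$, and equals $g-2$ on $[1.9,\infty)$. Differentiation verifies that

$$R(t):=4\int_t^\infty g^2\varphi=15Q(t)+(t^5+4t^4+5t^3+4t^2+11t+16)\varphi(t).$$

To six decimals, $\varphi(1.17)=0.201214$, $Q(1.17)=0.121000$, $\varphi(1.9)=0.065616$ and $Q(1.9)=0.028717$. Hence $R(1.17)<12.287$ and $R(1.9)>11.094$, so

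$$\Lambda\le\frac{R(1.17)-R(1.9)}{32}+3.705\,\varphi(1.9)-2Q(1.9)<0.03729+0.18568<0.223.$$

As $\sigma^2\le1+\Delta^2$, we conclude that $F''(0)\le-1/K$. This proves the concavity for each $k$, and then for $k\to\infty$. By Eq. (4), $f$ is concave in $D$ and $f+KD^2/2$ is convex. Both properties survive the limit $T\to0$, and they give Eq. (9).

For part (b), use the variables $\vartheta=(\beta,\beta\Delta,\beta D)$, in which $-\beta f$ is convex. Put $\tau_j=\beta^2(q_j-q_0)$ and $y=\beta\lambda+\beta^2q_0/2$. Then $\beta\Phi(q_0,x)=\Psi(\beta x,y)$, where $\Psi$ depends only on the $w_j$ and $\tau_j$, and

$$\beta\mathcal P=\mathbb E\Psi\Big(\sqrt{\vartheta_2^2+\vartheta_1^2q_0}\;z,\ y\Big)+yp+\frac{\vartheta_1^2}4(p-q_0)^2+\sum_jw_j\Big(\frac{q_0\tau_j}2+\frac{\tau_j^2}{4\vartheta_1^2}\Big).$$

Freeze $w_j$, $\tau_j$ and $\beta\kappa$ at a minimizer. Replace $(p,q_0,y)$ by $(p+\varepsilon,q_0+\varepsilon,y-\beta\kappa\varepsilon)$, and let $\vartheta$ vary. The resulting function touches $\beta\Omega_k$ from above, and its second derivative in $\varepsilon$ is at most $-\beta/K$.

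Its other second derivatives are bounded uniformly in $k$ and $p$, locally in $\vartheta$. This is because the first derivatives of $\Psi$ are bounded by one, the Gaussian variance is at least $\vartheta_2^2$, and $\tau_j\le\beta^2$. Hence, for $\vartheta$ in a small ball, $\beta\Omega_k-\vartheta_3p-C|\vartheta|^2$ is jointly concave with $C$ independent of $k$. Letting $k\to\infty$ and maximizing over $p$ shows that $-\beta f-C|\vartheta|^2$ is concave. A convex function with this property has a locally Lipschitz gradient. ∎

At $\Delta=0.5$ there is thus no first order line, however low the temperature. The tricritical point placed there in Ref. [6] is absent both from the exact solution and from the variational 1S-RSB solution $\Omega_1$. The next result shows that the threshold in Theorem 1 is nearly optimal.

**Theorem 2.** *For every $0<\Delta\le0.43$ there is a temperature $T>0$ at which $n_0$ is a discontinuous function of $D$.*

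*Proof.* It suffices to find $\beta$ and $p$ with $\Omega''(p)>0$. Such a point lies strictly below the concave envelope of $\Omega$. When $D$ is the slope of the envelope there, Eq. (4) has two distinct maximizers. We construct such points in a region where the RS formula is exact.

For $\beta a>\ln2$, define $c>0$ by $e^{\beta a}=2\cosh\beta c$. Then

$$\psi_a(x)=c-a+\beta^{-1}\ln\big(1+e^{\beta(x-c)}\big)+\beta^{-1}\ln\big(1+e^{-\beta(x+c)}\big).$$

Put $I_j=\mathbb E\ell^{(j)}(\sigma z-c)$, $\theta=\tanh\beta c$ and $\zeta=\frac\beta2(1-p)\operatorname{sech}^2\beta c$. The RS equations read

$$1-p=(1-2I_0)/\theta,\qquad q=p-2I_1/\beta. \tag{12}$$

The Hessian of Eq. (7) in $(p,c,q)$ is

$$\begin{pmatrix}\beta/2&\theta&-\beta/2\\ \theta&2(I_1-\zeta)&-I_2\\ -\beta/2&-I_2&(I_3+\beta)/2\end{pmatrix}.$$

Its lower $2\times2$ minor $d_2$ and its determinant $d_3$ satisfy

$$d_2=(I_1-\zeta)(I_3+\beta)-I_2^2,\qquad\frac{2d_3}\beta=(I_1-\zeta)I_3-(\theta-I_2)^2-\frac{\theta^2I_3}\beta. \tag{13}$$

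We now choose a family of solutions indexed by $t\ge1.6$. Let $b=\max(7,3t)$. Let $Y$ have the logistic distribution function $(1+e^{-by})^{-1}$, and put $\omega(x)=\mathbb E\varphi(x-Y)$. Set

$$\sigma^2=0.34\,b\,\omega(t),\qquad\beta=b/\sigma,\qquad c=\sigma t.$$

Define $p$ and $q$ by Eq. (12), and put $\Delta^2=\sigma^2-q$. Whenever this is positive, we have an RS solution with $0<q<p<1$.

*The family reaches every $\Delta\in(0,0.43]$.* We have $I_0=\mathbb EQ(t-Y)<1/2$ and $I_1=\omega(t)/\sigma$. Eq. (12) gives $p\le2I_0$. At $t=1.6$, therefore,

$$\Delta^2\ge\mathbb EG(1.6-Y),\qquad G=(2.38+2/7)\varphi-2Q.$$

From $\varphi(1.6)=0.110921$ and $Q(1.6)=0.054799$ we get $G(1.6)>0.186$ and $G''(1.6)>0.106$. The bounds $\varphi^{(4)}>-0.75$ and $|\varphi'''|<0.56$ give $G^{(4)}>-3.12$ everywhere. Since $\mathbb EY^2=\pi^2/(3b^2)$ and $\mathbb EY^4=7\pi^4/(15b^4)$, Taylor's theorem gives

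$$\Delta^2>0.186+0.0035-0.0025>0.43^2.$$

As $t\to\infty$, we have $\omega(t)\le\varphi(t)\mathbb Ee^{tY}=O(\varphi(t))$, so $\sigma^2\to0$. The claim follows by continuity.

*Both determinants are positive.* Let $r=-\omega'/\omega$, with derivatives taken at fixed $b$. Then $t-r(t)$ is the mean of $Y$ under the weight $e^{tY-Y^2/2}$, and $1-r'(t)$ is its variance. Together with the log-concavity of $\omega$, this gives $0\le r'\le1$.

By symmetry, $t-r(t)$ is also the mean of $Y\tanh tY$ under the weight $\cosh(tY)e^{-Y^2/2}$. It is nonnegative, and it increases if the factor $e^{-Y^2/2}$ is removed. Using $\mathbb Ee^{tY}=(\pi t/b)/\sin(\pi t/b)$, we find

$$t-\frac1t+\frac\pi b\cot\frac{\pi t}b\le r(t)\le t.$$

For $b=7$ this gives $r(t)\ge r(1.6)>1.4886$. For $b=3t$ it gives $r/b>0.27$. Hence $\rho=r(t)/b$ always lies in $[0.2126,1/3]$, and $\rho(2-\rho)\ge0.38$.

Differentiating $I_1$ with respect to $c$ gives

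$$\beta I_1=\frac1{0.34},\qquad I_2=\frac\rho{0.34},\qquad\frac{I_3}\beta=\frac{\rho^2-r'/b^2}{0.34}.$$

As $\beta c=bt\ge11.2$, we have $0<I_2<\theta<1$ and $0<I_3<\beta$. Jensen's inequality gives $\omega(t)\ge0.96\,\varphi(t)$, and so

$$\eta:=\beta^2e^{-2\beta c}\le8b\,e^{t^2/2-2bt}\le8b\,e^{-2.9b}<10^{-7}.$$

Also $\zeta\le2\eta/\beta$. Eq. (13) now gives $d_2\ge1/0.34-1-4\eta>0$ and

$$\frac{2d_3}\beta\ge\frac{\rho(2-\rho)}{0.34}-1-\frac{0.66\,r'}{(0.34\,b)^2}-2\eta\ge0.1176-0.1166-2\eta>0.$$

*The RS formula is exact nearby.* The identity $\ell'''=\beta^2\ell'-6\beta\ell'^2$ implies

$$2\,\mathbb E\ell'(\sigma z-c)^2=\tfrac13(\beta I_1-I_3/\beta)<1/1.02.$$

Since $|\ell''|\le\beta\ell'$, replacing $c$ by $a$ multiplies this by at most $e^{2\beta(a-c)}\le(1+e^{-22})^2$. The bound in Lemma 3 is therefore strictly below one. Its hypothesis also holds strictly, because $1<\beta a<b^2/3+1<b^2/2$.

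As $d_2>0$, the solution continues smoothly to nearby $p$ at fixed $\beta$ and $\Delta$. By Lemmas 2 and 3, $\Omega=\mathcal P_0$ along this branch. Hence $\Omega''(p)=d_3/d_2>0$. ∎

Theorems 1 and 2 prove Eq. (1). We finally turn to the reentrance. In Ref. [6], the SG/PM boundary was extrapolated to $T=0$ at a finite crystal field. In fact the PM phase never reaches $T=0$.

**Theorem 3.** *(a) For every $\Delta>0$ and every bounded range of $D$, the system is SG at all sufficiently low positive temperatures.*

*(b) There are $T_*\in(0,1/3)$ and $\Delta_0>0$ with the following property. For $0.91\le D\le0.96$ and $0<\Delta<\Delta_0$, the system is PM for $T\ge1$, SG at $T=1/3$, PM at $T=T_*$, and SG again at sufficiently low $T$.*

*Proof.* We first show that

$$\Omega(p)\le0.904\,(p+\Delta\sqrt p)+Tp\ln(2e/p). \tag{14}$$

In Eq. (7), take $q=p$. Choose $a$ so that the occupation $\nu=-\partial_a\psi_a(\sigma z)$ has mean $p$. Splitting $\psi_a$ into energy and entropy gives

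$$\psi_a(\sigma z)+a\nu\le\sigma|z|\nu+T\nu\ln(2e/\nu).$$

The last term is concave in $\nu$. Moreover $\sigma\le\Delta+\sqrt p$, and $\mathbb E|z|\nu\le2\varphi(t)$ where $2Q(t)=p$.

The derivative of $\varphi^2/Q$ has the sign of the decreasing function $\varphi/Q-2t$, which is negative at $t=0.62$. At the maximum, therefore, $\varphi^2/Q=2t\varphi(t)<1.24\,\varphi(0.62)<0.4083$. Thus $2\varphi(t)\le0.904\sqrt p$, and Eq. (14) follows.

(a) The configuration $S_i=\operatorname{sgn}(h_i)\mathbf 1_{|h_i|>D}$ gives $-f\ge\mathbb E(\Delta|z|-D)_+>0$. By Eq. (14), the maximizers $p$ stay away from zero as $T\to0$.

Suppose that one of them is RS. For $a>1$ we have $p\le2e^{-\beta}+2Q((a-1)/\sigma)$, so $a$ stays bounded above. On the interval $|x-\max(a,0)|\le T$, two of the three spin states have probabilities bounded below by an absolute constant. There $\psi_a''$ is at least a constant times $\beta$. Since $\Delta^2\le\sigma^2\le1+\Delta^2$, it follows that $\alpha\ge\text{const}\cdot\beta$. This contradicts Lemma 2(b) at low $T$, uniformly for bounded $D$.

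(b) For $T\ge1$, Lemma 2(a) applies. Next choose $T_*<1/3$ with $T_*\ln(2e/T_*^2)\le0.003$. Since $-f\ge0$, Eq. (14) shows that a maximizer at $T_*$ with $p\ge T_*^2$ must obey $0.003\sqrt p\le\Delta$. For $\Delta<0.003\,T_*$, every maximizer therefore has $\beta^2p<1$, and the system is PM.

At $T=1/3$, suppose that RS maximizers exist along a sequence $\Delta\to0$ with $D\in[0.91,0.96]$. By Lemma 2(b), they satisfy $\alpha\le1$ and $D=a+3(p-q)/2$. A subsequence converges to a solution of the same relations and of the RS equations at $\Delta=0$.

If $q>0$ in the limit, the Gaussian Poincaré inequality for the odd nonlinear function $\psi_a'(\sqrt q\,z)$ gives $q<q\alpha$, which is impossible. So $q=0$, and $\alpha=9p^2$ gives $p\le1/3$. Then

$$D=\frac13\ln\frac{2(1-p)}p+\frac{3p}2\ge\frac12+\frac23\ln2>0.962,$$

because the middle expression decreases on $(0,1/3]$. The constant is the known zero-field tricritical value [3,4]. This contradiction shows that the system is SG at $T=1/3$ for small $\Delta$. Part (a) supplies the last phase. ∎

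## IV. Conclusions

A Gaussian random field eliminates the first order transition of the GS model at a finite width, which lies between $0.43J$ and $0.473J$. Above this range the entropy and the number of nonmagnetic sites are continuous throughout the phase diagram. Inverse freezing with latent heat is then impossible, which proves and completes the trend found in Ref. [6].

A weak field acts differently. It preserves the first order transition and the reentrance, and it adds a second SG region below the reentrant paramagnet. That instability comes from the sites whose local field nearly balances the crystal field.

Some questions remain open. We have not decided the window $0.43J<\Delta<0.473J$. Theorem 2 does not identify the coexisting phases or the sign of their entropy difference. Finally, Theorem 1 does not exclude a reentrant *continuous* boundary at large $\Delta$.
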